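# Free minimal actions with invariant measures: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek proved that every countably infinite group has a free minimal action on the Cantor set with an invariant probability measure, and that one such action contains a copy of every free probability-measure-preserving action of the group. We give a short, self-contained proof of both statements. The action is the intersection of a decreasing sequence of subshifts, each the closure of a continuous image of the free part of the Bernoulli shift. The only combinatorial ingredient is the greedy construction of a maximal independent set.

## 1. Introduction

Throughout, $\Gamma$ is a countably infinite group with identity $e$. An action is *free* if every point has trivial stabilizer, and *minimal* if every orbit is dense. *Measure* means Borel probability measure. We prove the two main theorems of Elek [E].

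**Theorem 1.** *There is a free minimal continuous action of $\Gamma$ on a Cantor set $Y$ that admits an invariant measure.*

**Theorem 2.** *The action in Theorem 1 can be chosen with the following property. For every free Borel action of $\Gamma$ on a standard Borel space $B$, there are an invariant Borel set $B'\subseteq B$, conull for every invariant measure on $B$, and an equivariant Borel injection $B'\to Y$.*

### Previous proofs

Hjorth and Molberg [HM] proved Theorem 1 without minimality. Weiss [W] constructed a minimal action with the universal property of Theorem 2, but obtained only topological freeness. Elek [E] proved both theorems using a hierarchy of nested marker sets and "codeballs". Each stage of his construction damages the earlier stages, which are then repaired level by level.

The simplest earlier proof known to me is Zucker's [Z], which adapts a construction of Frisch, Tamuz and Vahidi Ferdowsi [FTV]. At each stage it takes a strongly irreducible subshift and writes, at sparse markers, a large pattern containing all of its small patterns. Strong irreducibility is used to blend the large pattern into its surroundings. One checks that the new subshift is again strongly irreducible and has the same small patterns, and passes to a limit in the space of subshifts. Freeness is obtained afterwards by an almost one-to-one extension, built as the Stone space of an algebra of regular open sets.

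The later constructions of minimal models for locally compact groups, by Jahel and Zucker [JZ], and for nonsingular and stationary actions, by Hartman and Zimhoni [HZ], use the same blending mechanism.

### What is new

The theorems are Elek's; the contribution here is the proof. In the constructions of Elek and Zucker, the main work is to insert a new pattern without undoing the earlier stages. We remove this problem by *modifying the input of an equivariant map instead of its output*.

Let $X$ be the free part of the shift over a Cantor alphabet. We construct continuous equivariant maps $\Phi_n\colon X\to X$ by
$$\Phi_{n+1}=\Phi_n\circ\psi_n ,$$
where $\psi_n$ writes a single pattern at a set of markers. Since $\Phi_{n+1}(X)\subseteq\Phi_n(X)$, every closed condition already achieved persists automatically. The map $\psi_n$ has no constraint to respect except that it take values in $X$, and this holds because it is injective.

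So the proof needs no repairs, blending, strong irreducibility or final extension, and the markers of different stages need not be related. Theorem 1 needs no measure estimate. Theorem 2 follows from the same construction by taking one parameter large enough at each stage.

The supporting ideas are known. Lemma 3 is the greedy argument of Kechris, Solecki and Todorcevic [KST] in its clopen form (see Bernshteyn [B, Lemma 2.2]). Lemma 4 is a continuous version of [E, Proposition 1.1]; compare [HM]. Writing patterns at sparse markers goes back to [W], and the Borel–Cantelli lemma is used as in [E, Z]. Composing on the inside with maps chosen late enough to ensure convergence is familiar from Anosov and Katok [AK].

We prove all the lemmas and assume only textbook facts, which can be found in [K].

## 2. Notation and three lemmas

Let $\mathcal C=\{0,1\}^{\mathbb N}$, where $\mathbb N=\{1,2,\dots\}$. For $c\in\mathcal C$, let $c|_k$ be the word formed by the first $k$ digits of $c$. The group acts on the compact metrizable space $S=\mathcal C^\Gamma$ by
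$$(gx)(h)=x(hg).$$

Fix finite sets $\{e\}\subseteq W_1\subseteq W_2\subseteq\cdots$ with union $\Gamma$. For $x,y\in S$ write
$$x\equiv_k y \quad\text{if}\quad x(w)|_k=y(w)|_k\ \text{ for all } w\in W_k .$$
The equivalence classes $[x]_k$ are called *cylinders*. They are clopen, there are countably many of them, and $[x]_1\supseteq[x]_2\supseteq\cdots$ is a neighbourhood base at $x$.

The *free part* of $S$ is the invariant $G_\delta$ set
$$X=\{x\in S: gx\ne x\text{ for all }g\neq e\},$$
with the subspace topology. The fair coin-tossing measure $\lambda$ on $S=\{0,1\}^{\Gamma\times\mathbb N}$ is invariant. It satisfies $\lambda(X)=1$, because for each $g\ne e$ we have $x(g)\ne x(e)$ almost surely.

A *recoding* is a continuous equivariant injection $X\to X$. Compositions of recodings are recodings. We will use two immediate observations.

* A map $\theta$ from a $\Gamma$-set to $S$ is equivariant if $\theta(x)(h)$ depends only on $hx$. For example, $x(h)=(hx)(e)$ depends only on $hx$.
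* An equivariant injection preserves stabilizers. So an equivariant injection from a free $\Gamma$-set into $S$ takes values in $X$.

**Lemma 3 (markers).** *For every nonempty finite $T\subseteq\Gamma$ there is a set $M\subseteq X$, clopen in $X$, such that the sets $tM$ $(t\in T)$ are pairwise disjoint and $T^{-1}TM=X$.*

*Proof.* Let $D=T^{-1}T\setminus\{e\}$, a finite symmetric set. Call a set $A$ *independent* if $A\cap DA=\emptyset$. We need an independent clopen $M\subseteq X$ with $M\cup DM=X$.

No element of $D$ fixes a point of $X$, so each point of $X$ lies in an independent cylinder. List the independent cylinders, remove from each its predecessors, and intersect with $X$. This partitions $X$ into independent sets $V_1,V_2,\dots$ that are clopen in $X$. Put
$$M_i=V_i\setminus D(M_1\cup\dots\cup M_{i-1}),\qquad M=\bigcup_i M_i .$$
The set $M$ is independent, because each $V_i$ is independent and $D$ is symmetric. Also $V_i\subseteq M\cup DM$ for every $i$. Finally, each $M_i$ is clopen in $X$, so both $M$ and $X\setminus M=\bigcup_i(V_i\setminus M_i)$ are open in $X$. ∎

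The next lemma provides freeness.

**Lemma 4.** *There is a recoding $\varphi$ such that the closure $Z$ of $\varphi(X)$ in $S$ is contained in $X$.*

*Proof.* Write $\Gamma\setminus\{e\}=\{g_1,g_2,\dots\}$, and let $A_i$ be the set given by Lemma 3 for $T=\{e,g_i\}$. For every $x\in X$, at least one of the points $g_i^{-1}x,\ x,\ g_ix$ lies in $A_i$, but not all of them do. Define
$$\varphi(x)(h)=\big(x(h)_1,\ \mathbf 1_{A_1}(hx),\ x(h)_2,\ \mathbf 1_{A_2}(hx),\ \dots\big).$$
This map is continuous, equivariant and injective, so it is a recoding.

For $y\in\varphi(X)$, the digits in position $2i$ of $y(g_i^{-1})$, $y(e)$ and $y(g_i)$ are not all equal. This is a closed condition, so it holds for all $y\in Z$. It implies $g_iy\neq y$. ∎

The last lemma makes one prescribed pattern occur with bounded gaps. Part (b) is needed only for Theorem 2.

**Lemma 5.** *For every $v\in X$ and $k\in\mathbb N$ there are a recoding $\psi$ and a finite set $F\subseteq\Gamma$ such that*

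(a) $\psi(X)\subseteq F\,(X\cap[v]_k)$;

(b) $\mu\{x\in X:\psi(x)\not\equiv_k x\}\le 2^{-k}$ *for every invariant measure $\mu$ on $X$.*

*Proof.* Let $W=W_k$, and choose a finite set $T\supseteq W$ with $|T|\ge 2^k|W|^2$. Take $M$ from Lemma 3 and put $F=T^{-1}T$. The sets $wM$ $(w\in W)$ are disjoint and clopen in $X$, so
$$p(x)=\begin{cases} v(w)|_k & \text{if } x\in wM \text{ with } w\in W,\\ x(e)|_k & \text{if } x\notin WM\end{cases}$$
defines a continuous map $p\colon X\to\{0,1\}^k$. Define
$$\psi(x)(h)=p(hx)^\frown x(h),$$
that is, the word $p(hx)$ followed by the whole sequence $x(h)$. This map is continuous and equivariant. Deleting the prefixes recovers $x$, so $\psi$ is injective and hence a recoding.

(a) If $x\in M$, then $p(wx)=v(w)|_k$ for all $w\in W$, so $\psi(x)\in X\cap[v]_k$. Since $X=FM$, part (a) follows by equivariance.

(b) If $x\notin W^{-1}WM$, then for all $w\in W$ we have $wx\notin WM$, and so $p(wx)=x(w)|_k$. Thus $\psi(x)\equiv_k x$. The sets $tM$ $(t\in T)$ are disjoint, so $\mu(M)\le 1/|T|$. Hence $\mu(W^{-1}WM)\le |W|^2/|T|\le 2^{-k}$. ∎

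## 3. Proof of Theorem 1

List the cylinders as $U_1,U_2,\dots$. We define recodings $\Phi_1=\varphi$ and $\Phi_{n+1}=\Phi_n\circ\psi_n$, choosing $\psi_n$ as follows.

If $\Phi_n(X)$ misses $U_n$, let $\psi_n$ be the identity. Otherwise pick $v_n\in X$ with $\Phi_n(v_n)\in U_n$. By continuity, every sufficiently large $k_n$ satisfies
$$\Phi_n\big(X\cap[v_n]_{k_n}\big)\subseteq U_n .$$
Fix any such $k_n$, and let $\psi_n$ and $F_n$ be given by Lemma 5 for $v_n$ and $k_n$. By part (a) of that lemma and the equivariance of $\Phi_n$,
$$\Phi_{n+1}(X)\subseteq F_nU_n. \tag{1}$$

Let $Y_n$ be the closure of $\Phi_n(X)$ in $S$. Then $Z=Y_1\supseteq Y_2\supseteq\cdots$ are nonempty compact invariant sets, and therefore so is
$$Y=\bigcap_n Y_n .$$

*The action on $Y$ is free,* because $Y\subseteq Z\subseteq X$.

*It is minimal.* Suppose that $U_n$ meets $Y$. Then $U_n$ meets $Y_n$ and, being open, it meets $\Phi_n(X)$. So (1) holds. Since $F_nU_n$ is closed,
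$$Y\subseteq Y_{n+1}\subseteq F_nU_n .$$
Thus every orbit in $Y$ meets $U_n$.

*The space $Y$ is a Cantor set.* If $U_n$ meets $Y$, we have just seen that finitely many translates of $U_n\cap Y$ cover $Y$. The set $Y$ is infinite, since $\Gamma$ is infinite and acts freely. So $U_n\cap Y$ is infinite, and $Y$ has no isolated points. It is also nonempty, compact, metrizable and zero-dimensional, so it is a Cantor set by Brouwer's theorem.

*There is an invariant measure on $Y$.* The measures $(\Phi_n)_*\lambda$ on the compact space $S$ are invariant. A subsequence converges weak\* to a measure $\nu$, which is again invariant. For $n\ge m$, the measure $(\Phi_n)_*\lambda$ gives mass $1$ to the closed set $Y_m$. Hence $\nu(Y_m)=1$ for every $m$, and $\nu(Y)=1$. ∎

## 4. Proof of Theorem 2

In Section 3, the number $k_n$ may be taken as large as we like once $\Phi_n$ is known. We use this freedom to make the maps $\Phi_n$ converge almost everywhere on the compact set $Z\subseteq X$ to an injection.

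**Choice of $k_n$.** Put $m_0=0$. Given $\Phi_n$, first choose $m_n>m_{n-1}$ such that
$$\Phi_n(z)\equiv_{m_n}\Phi_n(z')\ \Longrightarrow\ z\equiv_n z'\qquad(z,z'\in Z). \tag{2}$$
This is possible because the open sets $\{(z,z')\in Z^2:\Phi_n(z)\not\equiv_m\Phi_n(z')\}$ increase with $m$ and, by injectivity, cover the compact set $\{(z,z')\in Z^2:z\not\equiv_n z'\}$.

Next choose $k_n\ge n$, large enough for Section 3 and so large that
$$x\equiv_{k_n}z\ \Longrightarrow\ \Phi_n(x)\equiv_{m_n}\Phi_n(z)\qquad(z\in Z,\ x\in X). \tag{3}$$
This too is possible. By continuity, each $z\in Z$ has an integer $k(z)$ such that $\Phi_n$ maps $X\cap[z]_{k(z)}$ into a single $\equiv_{m_n}$-class. Finitely many of the cylinders $[z]_{k(z)}$ cover $Z$, and (3) holds once $k_n$ is at least the largest of the corresponding $k(z)$.

We choose $m_n$ and $k_n$ in this way at every stage, including those where $\psi_n$ is the identity.

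**The limit map.** Let
$$G=\{z\in Z:\psi_n(z)\equiv_{k_n}z\text{ for all sufficiently large }n\},\qquad Z'=\bigcap_{g\in\Gamma}gG .$$
The set $Z'$ is Borel and invariant. Since $\sum_n2^{-k_n}<\infty$, Lemma 5(b) and the Borel–Cantelli lemma show that $G$, and hence $Z'$, is conull for every invariant measure on $Z$.

Let $z\in Z'$. By (3), for all large $n$,
$$\Phi_{n+1}(z)=\Phi_n(\psi_n(z))\equiv_{m_n}\Phi_n(z).$$
Since the $m_n$ increase strictly, the limit $\Phi(z)=\lim_n\Phi_n(z)$ exists in $S$, and
$$\Phi(z)\equiv_{m_n}\Phi_n(z)\quad\text{for all large }n. \tag{4}$$
The limit lies in each of the closed sets $Y_n$, and so in $Y$. The map $\Phi\colon Z'\to Y$ is Borel and equivariant, being a pointwise limit of continuous equivariant maps.

It is also injective. Suppose that $\Phi(z)=\Phi(z')$. By (4), $\Phi_n(z)\equiv_{m_n}\Phi_n(z')$ for all large $n$. By (2), $z\equiv_n z'$ for all large $n$, so $z=z'$.

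**Universality.** Let $\Gamma$ act freely by Borel maps on a standard Borel space $B$. Choose a Borel injection $j\colon B\to\mathcal C$, and put $\iota(b)(h)=j(hb)$. Then $\iota\colon B\to S$ is an equivariant Borel injection, so it takes values in $X$. Hence $\theta=\varphi\circ\iota$ is an equivariant Borel injection of $B$ into $Z$.

Let $B'=\theta^{-1}(Z')$, an invariant Borel set. If $\mu$ is an invariant measure on $B$, then $\theta_*\mu$ is an invariant measure on $Z$, so
$$\mu(B')=(\theta_*\mu)(Z')=1 .$$
The restriction of $\Phi\circ\theta$ to $B'$ is the required equivariant Borel injection into $Y$. ∎

By the Lusin–Souslin theorem, this injection is a Borel isomorphism onto an invariant Borel subset of $Y$. So every free measure-preserving action of $\Gamma$ on a standard probability space is isomorphic to $Y$ equipped with some invariant measure.
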